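\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Judiciously $k$-partitioning $r$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as and Scott conjectured that every $r$-uniform hypergraph with $m$ edges has a partition into $k$ parts, each meeting at least $(1-(1-\frac1k)^r)m-o(m)$ edges. Spink and Tiba proved this for $r=k=3$ with error $O(m^{6/7})$. We prove the conjecture with no error term whenever $r\ge Ck$, for an absolute constant $C$, and disprove it when $r\le(2-\epsilon)k$ and $k$ is large. We also prove it for $k=2$ and every $r$, and reduce the error for $r=k=3$ to the optimal $O(m^{2/3})$.
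\end{abstract}

\maketitle

\section{Introduction}
A judicious partitioning problem asks for one vertex-partition which does well in every one of its parts. Bollob\'as and Scott \cite{BS93,BS97} showed for $r=2,3$ that an $r$-uniform hypergraph with $m$ edges has a partition into $k$ parts each containing at most $m/k^r+o(m)$ edges, and conjectured the same for all $r$. Lin and Zeng \cite{LZ1} recently reduced the error for $r=3$ to $O(m^{2/3})$. They record in \cite{LZ3} that the conjecture remains open for general $r$ even when $k=2$.

Our subject is the companion problem, in which every part should meet many edges. Here Bollob\'as and Scott \cite{BS00} conjectured that each part can be made to meet
\begin{equation}\label{conj}
\left(1-\left(1-\tfrac1k\right)^r\right)m-o(m)
\end{equation}
edges. Complete hypergraphs allow no more, and for $k=2$ the two conjectures coincide. For $r=k=3$, work of Bollob\'as, Reed and Thomason \cite{BRT}, Haslegrave \cite{Has} and Ma and Yu \cite{MY} led to the theorem of Spink and Tiba \cite{ST} that each part can meet $\frac{19}{27}m-O(m^{6/7})$ edges. Lin and Zeng have since obtained $\frac{37}{64}m-o(m)$ for $r=k=4$ \cite{LZ2}, and $\frac{11-\sqrt{13}}{18}m$ whenever $r=k$ \cite{LZ3}. To our knowledge, \eqref{conj} has not been established for any pair with $r\ge4$ and $k\ge2$.

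We determine the range in which \eqref{conj} holds, up to a constant factor.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and $r\ge Ck$, and let $p_1,\ldots,p_k>0$ have sum $1$ and satisfy $\max p_i\le2\min p_i$. Then every $r$-uniform hypergraph $\HH$ with $m$ edges has a partition $V(\HH)=V_1\sqcup\dots\sqcup V_k$ in which $V_i$ meets at least $(1-(1-p_i)^r)m$ edges. In particular, \eqref{conj} holds with no error term.
\end{thm}

\begin{thm}\label{false}
The bound \eqref{conj} fails if $2\le r<k$, and it fails if $r=k=17$. For each $\epsilon>0$ and all sufficiently large $k$, it fails whenever $2\le r\le(2-\epsilon)k$.
\end{thm}

For bipartitions we settle every remaining uniformity, and in the case treated by Spink and Tiba we find the true order of the error.

\begin{thm}\label{two}
For $r\ge4$, every $r$-uniform hypergraph with $m$ edges has a bipartition in which each part meets at least $(1-2^{-r})m-O_r(m^{r/(r+1)})$ edges.
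\end{thm}

\begin{thm}\label{three}
Every $3$-uniform hypergraph with $m$ edges has a partition into three parts, each meeting at least $\frac{19}{27}m-O(m^{2/3})$ edges. The exponent $\frac23$ is best possible.
\end{thm}

\begin{cor}\label{span}
An $r$-uniform hypergraph with $m$ edges has a partition into $k$ parts each containing at most $m/k^r$ edges if $r\ge2C$, and at most $m/k^r+o(m)$ edges if $r\ge 2$ is arbitrary and $k$ is a power of $2$.
\end{cor}

Our constant $C$ is enormous. We do not know whether $r\ge(2+o(1))k$ suffices, and we leave open the pairs with $3\le k\le r<Ck$ which are not covered above.

The strategy for Theorem \ref{main} is as follows. Each part receives a random set slightly smaller than its share, and then the parts take turns drawing from the leftover vertices until they meet enough edges. This succeeds if the expected demands add up to less than the supply. The obstacle is that the last vertex drawn by a part overshoots its target. To pay for this, each part first steals a few vertices from the edges it still misses, in the spirit of the recolouring arguments for Property B \cite{Beck,RS}. Thefts are costly only when the same vertices matter to several parts. In that case the number of missed edges fluctuates, and since demand is logarithmic in this number, concavity provides a saving which exceeds the cost once $r/k$ is large.

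For Theorems \ref{two} and \ref{three} we separate the high degree vertices from the rest, as in \cite{BS97,MY,ST}. The heart of Theorem \ref{two} is a rule for stopping a random ordering of the high degree vertices. Random orderings were used for Property B by Pluh\'ar \cite{Pl} and Cherkashin and Kozik \cite{CK}, and Pluh\'ar's beta integral reappears in Section \ref{rfive}. Theorem \ref{three} uses the technical lemma of \cite{ST}, and the other results are independent of it.

\section{The technical lemmas and our strategy}
Theorem \ref{main} rests on three lemmas. The first lets us add up expected demands. Write $R_t$ for the random subset of $R$ containing each element independently with probability $t$.

\begin{lem}\label{pack}
Let $\FF_1,\ldots,\FF_k$ be families of subsets of a finite set $R$. If $\sum_i\int_0^1\PP(R_t\notin\FF_i)\,dt<1$, then there are pairwise disjoint sets $N_i\in\FF_i$.
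\end{lem}

The second bounds a single demand. It is an overshoot estimate of the same kind as Lorden's \cite{Lor}. We write $x_+=\max(x,0)$ and $\log_+x=\log\max(x,1)$.

\begin{lem}\label{descent}
Take an $r$-uniform hypergraph with non-negative edge weights and weighted degrees $d_v$, and put $\epsilon=\frac1r\sum_vd_v\min(d_v,1)$. Delete the vertices at independent exponential times of mean $1$, and let $X_\sigma$ be the weight of the edges surviving at time $\sigma$. Let $\Delta\ge0$ be any random variable, possibly depending on the deletion times, and let $\sigma^*$ be the first time that $X_\sigma\le\max(1-\Delta,\frac12)$. Then
$$r\,\EE\sigma^*\le\log_+X_0+112(\epsilon+\EE\Delta).$$
\end{lem}

The third compares the cost of thefts with the saving from concavity.

\begin{lem}\label{infl}
Let $\HH$ be $r$-uniform with $m\ge1$ edges, and let $B=V(\HH)_b$, where $b<1$ and $rb\ge64$. Give each edge weight $1/((1-b)^rm)$. Let $Y$ be the weight of the edges missing $B$, let $y_v$ be the weight of those among them which contain $v$, and put $g=1-\EE\sqrt Y$. Then
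$$\sum_v\EE y_v\cdot\EE\min(1,y_v)\le47\,rg\,(rb)^{-1/3}.$$
\end{lem}

Theorem \ref{two} rests on the next lemma. In the application, $U$ is the set of high degree vertices and $t$ is the probability of including a low degree vertex.

\begin{lem}\label{bip}
Let $r\ge4$ and let $U$ be a finite set. Let $w_S\ge0$, for $S\subseteq U$ with $|S|\le r-1$, have sum $1$, and put
$$X(P,t)=2^r\sum_{S\subseteq P}w_S\,t^{r-|S|}.$$
Then there are $A\subseteq U$ and $p\in[0,1]$ with $X(A,p)\le1$ and $X(U\setminus A,1-p)\le1$.
\end{lem}

In place of a concentration inequality we use cycle cancellation. This is due to Chekuri, Kulkarni, Mehta and Vondr\'ak \cite{CKMV}, and was applied to judicious partitions in \cite{LZ3}. A \emph{fractional partition} assigns to each vertex $v$ shares $\pi_{iv}\ge0$ with $\sum_{i=1}^k\pi_{iv}=1$. Part $i$ then misses $F_i=\sum_e\prod_{v\in e}(1-\pi_{iv})$ edges in expectation.

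\begin{lem}\label{round}
For any set $M$ of vertices, a fractional partition can be changed on $M$, without increasing any $F_i$, so that all but at most $k-1$ vertices of $M$ lie wholly in one part. Hence all of $M$ can be rounded while increasing each $F_i$ by at most $(k-1)\max_{v\in M}d(v)$.
\end{lem}

We prove Lemma \ref{bip} in Section 4 and the other four lemmas in Section 3. The theorems are deduced in Sections 5--7.

\section{Lemmas \ref{pack}, \ref{descent}, \ref{infl} and \ref{round}}

\begin{proof}[Proof of Lemma \ref{pack}]
With $n=|R|$, the hypothesis says that
$$\sum_i\sum_{A\notin\FF_i}\binom n{|A|}^{-1}<n+1.$$
We count random orderings, as in Katona's method \cite{Kat}. Order $R$ uniformly at random. For $i=1,2,\ldots$ in turn, remove the shortest initial segment of the remaining list which belongs to $\FF_i$, halting if there is none. Call $(i,A)$ \emph{rejected} if $A\notin\FF_i$ and $A$ is an initial segment of the list at turn $i$.

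An ordering in which $(i,A)$ is rejected is determined by the orderings it induces on $A$ and on $R\setminus A$. Indeed, the first $i-1$ turns can be replayed on $R\setminus A$, and this locates the block $A$. So $(i,A)$ is rejected with probability at most $\binom n{|A|}^{-1}$, and some ordering has fewer than $n+1$ rejected pairs. A turn which removes $j$ elements rejects at least $j$ pairs, and a turn which halts with $j$ elements left rejects $j+1$. Hence for this ordering the procedure does not halt.
\end{proof}

\begin{proof}[Proof of Lemma \ref{descent}]
If $\epsilon>\frac14$, integrating $\PP(X_\sigma>\frac12)\le\min(1,2X_0e^{-r\sigma})$ gives $r\,\EE\sigma^*\le\log_+X_0+2$, which is enough. The case $\epsilon=0$ is trivial. So assume that $z=4\epsilon\in(0,1]$, and call $v$ \emph{big} if $d_v>z$. The degrees of the big vertices add up to at most $r\epsilon/z=r/4$. Therefore, while $X_\sigma>\frac12$, the other vertices have current degrees at most $z$ and adding up to at least $r/4$.

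Fix a level $h$ and let $\sigma_0$ be the first time that $X_\sigma\le h$. Since $e^{-x}-1\le-x/2$ on $[0,1]$, the process
$$\exp\left(\tfrac1z\left(X_\sigma-X_{\sigma_0}+\tfrac r8(\sigma-\sigma_0)\right)\right),\qquad\sigma\ge\sigma_0,$$
is a supermartingale until $X_\sigma\le\frac12$. By the maximal inequality, the supremum $\Xi$ of $X_\sigma-X_{\sigma_0}+\frac r8(\sigma-\sigma_0)$ over this period satisfies $\PP(\Xi\ge x)\le e^{-x/z}$. Thus $\EE\Xi\le z$, and simultaneously for all $y\ge0$,
\begin{equation}\label{layer}
X_\sigma\text{ spends time at most }8(y+\Xi)/r\text{ in }\left(\max(h-y,\tfrac12),\,h\right].
\end{equation}

Let $\tau$ be the first time that $X_\sigma\le1$, and write $d_v'$ for the current degrees. Before time $\tau$, deleting $v$ reduces $\log_+X$ by at least $\min(d'_v,X-1)/X$. Summing over $v$ gives at least $r-H$, where $H=\sum_v(d'_v-X+1)_+$. Hence
$$r\,\EE\tau\le\log_+X_0+\EE\int_0^\tau H\,d\sigma.$$
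The term of $H$ indexed by $v$ is at most $d_v'/X\le\min(d_v,1)$, so in particular $H\le r$. By \eqref{layer}, the period with $1<X\le1+z$ contributes at most $16z$ to the expected integral. When $X>1+z$ only big vertices contribute, and $v$ contributes only while $X\le1+d_v$, which by \eqref{layer} lasts at most $16d_v/r$ in expectation. Thus $r\,\EE\tau\le\log_+X_0+80\epsilon$. Finally, \eqref{layer} with $h=1$ and $y=\Delta$ gives $r\,\EE(\sigma^*-\tau)\le8\,\EE\Delta+32\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{infl}]
We have $\EE Y=1$ and $\sum_vy_v=rY$, and $\EE(\sqrt Y-1)^2=2g$. Put $\alpha_v=\EE(y_v/\sqrt Y)$, reading $0/0$ as $0$. The variables $\chi_v=(b-\one_{v\in B})/\sqrt{b(1-b)}$ are orthonormal with mean zero, and
$$\EE(\chi_v\sqrt Y)=\sqrt{\tfrac b{1-b}}\;\EE\left(\sqrt Y-\sqrt{Y-y_v}\right)\ge\tfrac12\sqrt b\,\alpha_v.$$
Bessel's inequality therefore gives $\sum_v\alpha_v^2\le8g/b$.

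Since $Y\le4(\sqrt Y-1)^2$ for $Y\ge4$, we have $\EE(Y;Y>4)\le8g$. So the numbers $\beta_v=\EE(y_v;Y>4)$ satisfy $\beta_v\le8g$ and $\sum_v\beta_v\le8rg$. As $\EE y_v\le2\alpha_v+\beta_v$ and $g\le1$, Cauchy--Schwarz gives
$$\sum_v\alpha_v\,\EE y_v\le16g/b+\sqrt{8g/b}\cdot8g\sqrt r\le39g\sqrt{r/b}.$$
For $K\ge4$ we have $\EE\min(1,y_v)\le\sqrt K\alpha_v+\PP(Y>K)\le\sqrt K\alpha_v+8g/K$. Multiply by $\EE y_v$, sum over $v$, and take $K=(rb)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{round}]
Join $v\in M$ to the part $i$ if $\pi_{iv}>0$. If this graph is a forest, at most $k-1$ vertices of $M$ have degree greater than $1$. So it suffices to delete an edge whenever there is a cycle $i_1v_1i_2v_2\cdots i_hv_hi_1$.

Moving an amount $z_a\ge0$ of $v_a$ from part $i_{a+1}$ to part $i_a$, for each $a$, changes $F_{i_a}$ by $-\alpha_az_a+\beta_az_{a-1}-\gamma_az_az_{a-1}$, where $\alpha_a,\beta_a,\gamma_a\ge0$. If some $\alpha_a$ or $\beta_a$ is zero, the corresponding share can be handed along the cycle for free. Otherwise, reversing the cycle if necessary, $\prod\alpha_a\ge\prod\beta_a$, so there are positive $z_a$ with $\alpha_az_a\ge\beta_az_{a-1}$ for every $a$. Scale them so that the first share vanishes.
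\end{proof}

\section{Lemma \ref{bip}}
We construct a random pair $(A,p)$ which always satisfies $X(A,p)\le1$, and for which
\begin{equation}\label{spread}
\EE\left(\one_{F\cap A=\emptyset}\,(1-p)^{r-|F|}\right)\le2^{-r}\quad\text{for all }F\subseteq U\text{ with }|F|\le r-1.
\end{equation}
Then $\EE X(U\setminus A,1-p)\le1$, and the lemma follows. Throughout this section $s=1-t$.

\subsection{The stopping rule}
Call $(P,t)$ \emph{heavy} if $X(P,t)>1$ and \emph{light} otherwise. Put
$$\xi=(X-1)_+,\quad Z=(1-X)_+,\quad L=t\,\partial_tX,\quad d_v=X(P,t)-X(P-v,t).$$
Then $L+\sum_vd_v=rX$ and $L\ge X$. Define
$$\Sigma(P,t)=r-\sum_{v\in U}Z(P-v,t)$$
on heavy pairs, and $\Sigma=0$ on light pairs. On a heavy pair $Z(P-v,t)=(d_v-\xi)_+\le d_v/X$. So $0\le\Sigma\le r$, and $\Sigma$ is non-decreasing in both $P$ and $t$. The reason for the definition is the identity
\begin{equation}\label{ident}
L+\sum_v\min(d_v,\xi)=r\xi+\Sigma\qquad\text{on heavy pairs}.
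\end{equation}

Give the elements $v\in U$ independent uniform times $t_v\in[0,1]$, put $P_t=\{v:t_v<t\}$, and let $t$ decrease from $1$ to $0$. The pair $(P_t,t)$ is heavy at first, and becomes light at some time $t_*$. Given the times, we choose a stopping time and a set $A$ from the following distribution.
\begin{itemize}
\item Whenever $Z(P_t-v,t)$ increases by $dZ$ at a time $t>t_*$, assign probability $dZ/r$ to stopping at $t$ with $A=P_t-v$. We then say that $v$ is \emph{selected}. The initial values of $Z(U-v,1)$ count as increases at $t=1$.
\item With the remaining probability, stop at $t_*$ with $A=P_{t_*}$.
\end{itemize}
The probability of continuing past time $t$ is $\Sigma(P_t,t)/r$, and if we stop at $t$ then $(A,t)$ is light. Let $p=p(A)$ be the largest number in $[0,1]$ with $X(A,p)\le1$. It is at least the stopping time.

\subsection{The contribution of one set}
Fix $F$, and put $j=|F|$ and $Q=Q_t=P_t\setminus F$. A subscript $0$ denotes evaluation at $(Q,t)$, and for $u\in F$ a subscript $u$ denotes evaluation at $(Q+u,t)$. Let
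$$\Gamma_u=\Sigma_u-\Sigma_0,\qquad D_u=\xi_u-\xi_0,\qquad z_u=Z_0\one_{X_u>1},\qquad m_u=X_u(1)-X_0(1),$$
and note that $X_0(1)+\sum_um_u\le2^r$. Take $\zeta$ uniform on $[0,r]$ and independent of everything else. Let $\tau_0=\inf(\{t:\Sigma_0>\zeta\}\cup\{1\})$, and define $\tau_u\le\tau_0$ in the same way from $\Sigma_u$.

For a function $\phi(Q,t)$ we have $t\frac d{dt}\EE\phi=\EE\DD\phi$, where
$$\DD\phi=t\,\partial_t\phi+\sum_{v\in Q}\big(\phi(Q,t)-\phi(Q-v,t)\big).$$
By \eqref{ident}, $\DD\xi_0=r\xi_0+\Sigma_0$ and $\DD\xi_u=r\xi_u+\Sigma_u-D_u$, so that $\DD D_u=(r-1)D_u+\Gamma_u$. Both $\xi_0$ and $D_u$ vanish for $t\le2^{-r}$, and integrating gives
\begin{gather}
\EE\tau_0^{-r}=1+\int_0^1t^{-r-1}\EE\Sigma_0\,dt=1+\xi_0(1),\label{base}\\
\phi_u(t):=t^{1-r}\EE D_u(t)=\int_0^tx^{-r}\EE\Gamma_u(x)\,dx.\label{extra}
\end{gather}

We now list the ways in which $F\cap A=\emptyset$ can occur. A stop at $t=1$ has $p=1$ and contributes nothing to \eqref{spread}.

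\textbf{Case a.} All of $F$ leaves $P_t$ strictly before we stop. Given $(Q_t)$, this has measure $s^j\,d\Sigma_0/r$. It contributes at most $\EE(1-\tau_0)^r$.

\textbf{Case b.} We stop at the moment when the last element $u$ of $F$ leaves. This has density $s^{j-1}\Gamma_u/r$ in $t$.

\textbf{Case c.} Only $u$ remains of $F$, and $u$ is selected because $Z_0$ increases. The first event has probability $s^{j-1}t$. Each element of $Q$ leaves at rate $1/t$, so the density is $s^{j-1}\lambda_u/r$, where
$$\lambda_u=L_0\one_{X_0\le1<X_u}+\sum_{v\in Q}\big(Z(Q-v,t)-Z(Q,t)\big)\one_{X(Q-v+u,t)>1}.$$

\textbf{Case d.} We select $u$ at the moment when the last element of $F-u$ leaves. This has density at most $(j-1)s^{j-2}t\,z_u/r$.

In the last three cases $A\subseteq Q$, so $p\ge p_0:=\max(t,p(Q))$ and $(1-p)^{r-j}\le s^{r-j-1}(1-p_0)$. Since $j\le r-1$, the left hand side of \eqref{spread} is at most
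\begin{equation}\label{cost}
\EE(1-\tau_0)^r+\sum_{u\in F}\int_0^1\EE R_u\,dt,
\end{equation}
where
$$rR_u=(1-p_0)s^{r-3}\big(s(\Gamma_u+\lambda_u)+(r-2)tz_u\big).$$

We claim that
\begin{equation}\label{rate}
\lambda_u+z_u\le\Gamma_u.
\end{equation}
If $X_u\le1$, all three terms vanish. If $X_0>1$, then $z_u=0$ and
$$\Gamma_u=\sum_{v\in Q}\big(Z(Q-v,t)-Z(Q-v+u,t)\big)\ge\lambda_u.$$
Suppose finally that $X_0\le1<X_u$. Let $Y=X_u-X_0=\xi_u+z_u$ be the contribution of the sets containing $u$. At $(Q+u,t)$, split $d_v=d_v^0+y_v$ and $L_u=L_0+L_Y$ into the contributions of $X_0$ and $Y$. Then $y_v\le Y\le L_Y$ and $L_Y+\sum_vy_v=rY$. Hence
$$\min(d_v,\xi_u)\ge y_v\xi_u/Y+d_v^0\one_{d_v<\xi_u},\qquad L_u\ge L_0+L_Y\xi_u/Y+z_u.$$
Adding these inequalities and using \eqref{ident} gives
$$\Gamma_u=\Sigma_u\ge L_0+\sum_vd_v^0\one_{d_v<\xi_u}+z_u=\lambda_u+z_u,$$
as claimed.

Next, put $c=4(r-1)/r^2$ and $\rho=r-1-2c$. We claim that
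\begin{equation}\label{Rbound}
rR_u\le2s^{r-1}\Gamma_u+s^{r-2}(\rho t-1)_+\,z_u.
\end{equation}
This is immediate from \eqref{rate} if $z_u=0$, if $p_0=1$, or if $(r-2)t\le s$. Otherwise let $\eta=z_u/\Gamma_u$ and $y=p_0/t$. As $X(Q,\cdot)$ has non-negative coefficients and degree at most $r$,
$$z_u=X(Q,ty)-X(Q,t)\le L_0(y^r-1)/r\le(\Gamma_u-z_u)(y^r-1)/r.$$
It follows that
$$y-1\ge\log y\ge\frac1r\log\frac{1+(r-1)\eta}{1-\eta}=\int_0^\eta\frac{dx}{(1-x)(1+(r-1)x)}\ge c\eta.$$
Thus $rR_u\le(s-ct\eta)s^{r-3}W\Gamma_u$, where $W=2s+((r-2)t-s)\eta\ge2s$. Using $(s-ct\eta)W\le s(W-2ct\eta)$ gives \eqref{Rbound}.

\subsection{The bound \eqref{spread} assuming $r\ge5$}\label{rfive}
Put
$$c_1(t)=\tfrac2r4^rs^{r-1}t^r,\qquad c_2(t)=\tfrac1r4^rs^{r-2}t^{r-1}(\rho t-1)_+,$$
and let $I_r$ be the maximum of $c_1(t)+\int_0^tc_2$ on $[0,1]$. We have $z_u\le X_u-X_0-D_u$ and $\EE(X_u-X_0)=m_ut^{r-1}$, so $\EE z_u\le t^{r-1}(m_u-\phi_u(t))$. By \eqref{extra} and \eqref{Rbound},
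\begin{align*}
4^r\int_0^1\EE R_u\,dt&\le\int_0^1\big(c_1\phi_u'+c_2(m_u-\phi_u)\big)\,dt\\
&=\int_0^1\Big(c_1(t)+\int_0^tc_2\Big)\phi_u'\,dt+(m_u-\phi_u(1))\int_0^1c_2\le I_rm_u.
\end{align*}
Also $\EE(1-\tau_0)^r\le4^{-r}X_0(1)$. If $X_0(1)>1$ this follows from \eqref{base} and $\tau_0(1-\tau_0)\le\frac14$, and otherwise $\tau_0=1$. So \eqref{cost} is at most $2^{-r}$ provided that $I_r\le1$.

Now $c_1(0)=0$ and
\begin{equation}\label{deriv}
c_1'+c_2=\tfrac1r4^rs^{r-2}t^{r-1}\big(2r-(4r-2)t+(\rho t-1)_+\big).
\end{equation}
Since $(\rho t-1)_+\le(r-2)t$, this is at most $4(4st)^{r-1}G(t)$, where $G(t)=(3-1/s)_+$. We have $G(t)+G(1-t)\le2$, because $G\le2$ and $6-\frac1{st}\le2$. Therefore $I_r\le4\int_0^1(4st)^{r-1}dt$. This bound decreases with $r$, and for $r=13$ it equals
$$\frac{4^{13}}{25\binom{24}{12}}=\frac{67108864}{67603900}<1.$$
For $5\le r\le12$ the number $I_r$ is evaluated in the Appendix, and is also less than $1$.

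\subsection{The bound \eqref{spread} assuming $r=4$}
Here $\rho=\frac32$. By \eqref{rate} and \eqref{Rbound}, $R_u\le\psi(t)\Gamma_u/4$, where $\psi=2s^3$ for $t\le\frac23$ and $\psi=s^2(1-\frac t2)$ for $t\ge\frac23$. Put
$$B(t)=\psi(t)-\frac1{64t^4},\qquad\Lambda(t)=\frac1{(4t)^4}-s^4\ge0.$$
For almost every $t$, the probability over $\zeta$ that $\tau_u<t\le\tau_0$ is $\Gamma_u/4$. So by \eqref{base} and \eqref{extra}, the quantity \eqref{cost} is at most
$$4^{-4}\Big(1+\xi_0(1)+\sum_uD_u(1)\Big)+\EE\Big(\sum_u\int_{\tau_u}^{\tau_0}B-\Lambda(\tau_0)\Big).$$
The first bracket is at most $\max(1,X_0(1)+\sum_um_u)\le16$. As $|F|\le3$, it remains to show that $3\int_a^bB\le\Lambda(b)$ whenever $0<a\le b\le1$.

The function $2s^3t^4$ is unimodal and equals $\frac1{64}$ at $t=\frac12$, where it is increasing. For $t\ge\frac23$ we have $t^4\psi\le\frac{16}{729}\cdot\frac23<\frac1{64}$. So $B$ is positive precisely on an interval with left endpoint $\frac12$. The integral is thus non-positive if $b\le\frac12$, and is at most $\max(0,\int_{1/2}^bB)$ otherwise. As $\Lambda(\frac12)=0$, it suffices to check that $\Lambda'\ge3B$ on $[\frac12,1]$, that is,
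$$64t^5(3\psi-4s^3)\le3t-1.$$
For $t\le\frac23$ the left hand side is $2t^2(4st)^3\le2t^2\le3t-1$. For $t\ge\frac23$ it is $64s^2t^5(\frac52t-1)$, and $64s^2t^5\le64(\frac27)^2(\frac57)^5<1$. This completes the proof of Lemma \ref{bip}.

\section{Proof of Theorem \ref{main}}
Assume that $m\ge1$. Let $\mu(A)$ be the proportion of edges missing $A$, and put $\theta_i=(1-p_i)^r$ and $\kappa=2000$. All implied constants in this section are absolute, and $r/k$ is taken large in terms of them. Note that $\frac1{2k}\le p_i\le\min(\frac2k,\frac23)$. Define $b_i$ by $(1-b_i)^r=e^2\theta_i$, so that $\frac1{4k}\le b_i<p_i$, and let $\ell=\sum_i(p_i-b_i)$.

\subsection{The random sets}
Divide $[0,1]$ into intervals $J_0,J_1,\ldots,J_k$ of lengths $\ell,b_1,\ldots,b_k$, and give the vertices independent uniform positions. Let $B_i$ be the set of vertices in $J_i$ for $i\ge1$, and let $R$ be the set in $J_0$. Let $N_t$ be the set in the initial segment of $J_0$ of length $\min(t,\ell)$.

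Let $\delta_{iv}$ be the number of edges which contain $v$ and miss $B_i$, divided by $\theta_im$ and then capped at $1$. Take independent uniform variables $\omega_{iv}\in[0,1]$, and put
$$W_i=\{v:\omega_{iv}\le\kappa\delta_{iv}/r\},\qquad G_i=\bigcup_{j\ne i}W_j.$$
Thus part $i$ tries to steal $W_i$, and loses $G_i$. Define
\begin{gather*}
\FF_i=\{N\subseteq R:\mu((B_i\cup W_i\cup N)\setminus G_i)\le\theta_i\},\\
T_i=\int_0^\ell\one_{N_t\notin\FF_i}\,dt.
\end{gather*}
We will show that $\sum_i\EE T_i<\ell$. The same inequality then holds conditionally on some outcome of the sets $B_i$ and $W_i$. Given this outcome, $N_t$ is distributed as $R_{t/\ell}$, so Lemma \ref{pack} provides disjoint $N^i\in\FF_i$. The sets $(B_i\cup W_i\cup N^i)\setminus G_i$ are pairwise disjoint, and any partition extending them is as required.

Write $A_{i,t}=B_i\cup W_i\cup N_t$. For each integer $0\le a\le r\ell$, let $\theta_im\,\Delta_{i,a}$ be the number of edges $e$ having a vertex $v$ with
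\begin{equation}\label{theft}
v\in A_{i,(a+1)/r}\cap G_i\qquad\text{and}\qquad(e-v)\cap A_{i,a/r}\subseteq G_i.
\end{equation}
Put $\Delta_i=\sum_a\Delta_{i,a}$. For $t\in[\frac ar,\frac{a+1}r]$ we have
\begin{equation}\label{real}
\mu(A_{i,t}\setminus G_i)/\theta_i\le\mu(A_{i,t})/\theta_i+\Delta_{i,a}.
\end{equation}
Finally, let $Y_i=\mu(B_i)/(e^2\theta_i)$ and $g_i=1-\EE\sqrt{Y_i}$. As $Y_i$ has mean $1$ and is not constant, $g_i>0$.

\subsection{The demand of one part}
We drop the subscript $i$, and condition on $B$ and $W$. The positions of the vertices outside $B$ are then independent and uniform on $[0,1]\setminus J_i$. Scan this set, starting with $J_0$, so that length $t=(1-b)(1-e^{-\sigma})$ has been scanned at time $\sigma$. The edges missing $B\cup W$, each given weight $1/(\theta m)$, now evolve as in Lemma \ref{descent}, with $X_\sigma=\mu(A_t)/\theta$ for $t\le\ell$. Let $\epsilon$ and $\sigma^*$ be as in that lemma, for our present $\Delta$.

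At most $2\Delta$ of the numbers $\Delta_a$ exceed $\frac12$. So \eqref{real} and concavity give
\begin{equation}\label{demand}
T\le(1-b)(1-e^{-\sigma^*})+\frac{2\Delta}r\le p-b+(1-p)\Big(\sigma^*-\frac2r\Big)+\frac{2\Delta}r.
\end{equation}
Write $X_0=e^2Y'$, so that $Y'\le Y$, and let $\gamma=1-\EE\sqrt{Y'}\ge g$. Since $\log_+(e^2y)\le2\sqrt y$, Lemma \ref{descent} and removing the conditioning yield
$$r\,\EE\sigma^*-2\le-2\gamma+112(\EE\epsilon+\EE\Delta).$$

To bound $\epsilon$, put $\delta_e=\frac1r\sum_{v\in e}\delta_v$. Then $\epsilon$ is at most the sum of $\delta_e/(\theta m)$ over the edges missing $B\cup W$. Given $B$, an edge $e$ missing $B$ also misses $W$ with probability $x_e\le\exp(-\kappa\delta_e)$, and $\kappa\delta_ex_e\le x_e\log(1/x_e)\le1-x_e$. Therefore
$$\kappa\,\EE\epsilon\le e^2\,\EE(Y-Y')=e^2(1-\EE Y')\le2e^2\gamma.$$
By the choice of $\kappa$ we have $112\,\EE\epsilon\le\gamma$. As $1-p\ge\frac13$, we conclude from \eqref{demand} that
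\begin{equation}\label{onepart}
r\big(\EE T_i-(p_i-b_i)\big)\le-\tfrac13g_i+114\,\EE\Delta_i.
\end{equation}

\subsection{The cost of the thefts}
Fix $i$, $a$, an edge $e$, a vertex $v\in e$ and an index $j\ne i$. If \eqref{theft} holds with $v\in W_j$, then the following events, one for each vertex of $e$, all occur.
\begin{itemize}
\item Either $v\in B_i\cup N_{(a+1)/r}$ or $\omega_{iv}\le\kappa/r$. This has probability at most $(a+3)/k$.
\item For $u\in e-v$, either $u\notin B_i\cup N_{a/r}$, or $\omega_{hu}\le\kappa/r$ for some $h\ne i$. This has probability at most
$$1-\Big(b_i+\frac ar\Big)\Big(1-\frac{k\kappa}r\Big)\le(1-b_i)\exp\Big(\frac{6\kappa}r-\frac a{2r}\Big).$$
\end{itemize}
These events are independent, so all of them occur with probability $O((a+3)e^{-a/4}\theta_i/k)$.

The event for $u\ne v$ is implied by $u\in B_j$. So conditionally on all these events, the vertices other than $v$ lie in $B_j$ independently, each with probability at least $b_j$. Now $\delta_{jv}$ is a non-increasing function of $B_j$ which vanishes when $v\in B_j$. Its conditional expectation is therefore at most $\EE(\delta_{jv}\mid v\notin B_j)\le3\,\EE\delta_{jv}$. The variable $\omega_{jv}$ is unaffected by the conditioning, so the conditional probability that $v\in W_j$ is at most $3\kappa\,\EE\delta_{jv}/r$.

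Summing over $a$, $e$, $v$ and $j$ gives
$$\EE\Delta_i=O\Big(\frac1{rk}\sum_j\sum_v\frac{d(v)}m\,\EE\delta_{jv}\Big).$$
In the notation of Lemma \ref{infl} for the set $B_j$, we have $d(v)/m=\EE y_v$ and $\delta_{jv}\le e^2\min(1,y_v)$. Hence
$$\sum_i\EE\Delta_i=O\big((r/k)^{-1/3}\big)\sum_jg_j.$$
Once $r/k$ is large enough, summing \eqref{onepart} over $i$ gives $\sum_i\EE T_i<\ell$, as required.\qed

\section{Proofs of Theorems \ref{two} and \ref{three}}

\begin{proof}[Proof of Theorem \ref{two}]
Assume that $m$ is large, and let $U$ be the set of vertices of degree greater than $m^{r/(r+1)}$. Then $|U|\le rm^{1/(r+1)}$, so we may discard the $O_r(m^{r/(r+1)})$ edges inside $U$. Let $w_S$ be the proportion of the remaining edges with $e\cap U=S$, and take $A$ and $p$ from Lemma \ref{bip}. Put $A$ in the first part and $U\setminus A$ in the second, and give every other vertex the shares $p$ and $1-p$. Each part misses at most $2^{-r}m$ edges in expectation. Now apply Lemma \ref{round} to the vertices outside $U$.
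\end{proof}

\begin{proof}[Proof of Corollary \ref{span}]
In a bipartition, the edges contained in one part are those missed by the other. Write $k=k_1+k_2$ with $k_1=\lfloor k/2\rfloor$. If $r\ge2C$, Theorem \ref{main} gives a bipartition whose parts contain at most $(k_1/k)^rm$ and $(k_2/k)^rm$ edges, and we apply induction on $k$ inside each part. If $k$ is a power of $2$, argue in the same way using Theorem \ref{two}, or \cite{BS93,BS97} when $r\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
In the complete $3$-uniform hypergraph on $3n+2$ vertices, some part misses at least $\binom{2n+2}3\ge\frac8{27}\binom{3n+2}3+\frac23n^2$ edges. So the exponent is best possible.

For the positive statement, assume that $m$ is large. Let $T$ be the set of vertices of degree greater than $m^{5/6}$, let $L$ be the set of those of degree at most $3m^{2/3}$, and let $M$ be the rest. As $|T\cup M|\le m^{1/3}$, at most $m/6$ edges miss $L$. Discard the $O(m^{1/2})$ edges inside $T$.

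Given a partition $T=T_1\sqcup T_2\sqcup T_3$, let $b_{ij}$ count the edges meeting both $T_i$ and $T_j$. Let $x_i$ count those with two vertices in $T_i$, let $a_i$ count those whose only vertex in $T$ lies in $T_i$, and let $c$ count those missing $T$. For $\{i,j,l\}=\{1,2,3\}$, put
$$f_i(q)=q(b_{jl}+x_j+x_l)+q^2(a_j+a_l)+q^3c.$$
This is the expected number of edges missed by part $i$ if it receives $T_i$ and a share $1-q$ of each vertex outside $T$. Choose the partition to maximize $b_{12}+b_{13}+b_{23}$. Spink and Tiba \cite[Section 1 and Lemma 2.1]{ST} show that then $b_{ij}\ge\max(2x_i,2x_j,\frac12x_l)$, and that there are $q_1,q_2,q_3\in[0,1]$ with sum $2$ and $f_i(q_i)\le\frac8{27}m$ for each $i$.

We first arrange that every $q_i\le1-\eta$, where $\eta=\frac1{300}$, by adapting a calculation from \cite[Section 3]{ST}. Suppose that $q_1>1-\eta$. Choose $u,v\ge0$ with $u+v=1$ and $f_2(u)=f_3(v)$. The inequalities on the $b_{ij}$ give $x_1\le\frac2{11}m$, so this common value is
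$$vf_2(u)+uf_3(v)\le uv(m+x_1-b_{23})\le\tfrac14\cdot\tfrac{12}{11}m=\tfrac3{11}m.$$
Since $f_i'\le3m$ and $\frac3{11}+6\eta<\frac8{27}$, we may replace $(q_1,q_2,q_3)$ by
$$\big(1-\eta,\ (1-3\eta)u+2\eta,\ (1-3\eta)v+2\eta\big).$$
So we may assume that $2\eta\le q_i\le1-\eta$ for each $i$.

Apply Lemma \ref{round} to $M$, leaving at most two of its vertices fractional. Let $G_i(q)$ be the expected number of edges now missed by part $i$ if it has a share $1-q$ of each vertex of $L$. This is a polynomial of degree at most $3$ with non-negative coefficients and constant term at most $m/6$. Add a non-negative multiple of $q$ to it so that $G_i(q_i)=\frac8{27}m$. Its coefficients are then $O(m)$, and $G_i'(q_i)\ge\frac7{54}m$.

Round the remaining vertices of $M$ independently at random according to their shares. This adds to $G_i$ a random polynomial $E_i$ with mean zero and coefficients $O(m^{5/6})$. Fix an outcome with $\sum_iE_i(q_i)/G_i'(q_i)\le0$, and put
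$$q_i'=q_i-E_i(q_i)/G_i'(q_i)=q_i+O(m^{-1/6}).$$
Then $q_i'\in[0,1]$ and $\sum_iq_i'\ge2$. In the Taylor expansion about $q_i$ the terms of order $m^{5/6}$ cancel, so
$$(G_i+E_i)(q_i')\le\tfrac8{27}m+O(m^{2/3}).$$
Decrease the $q_i'$ until their sum is $2$, give each vertex of $L$ the shares $1-q_i'$, and apply Lemma \ref{round} to $L$. This costs at most $6m^{2/3}$ more.
\end{proof}

\section{Proof of Theorem \ref{false}}
Take disjoint sets $U$ and $L$ with $|U|=n$, and take as edges all sets consisting of $r-1$ vertices of $U$ and one vertex of $L$. We fix $n$ and let $|L|\to\infty$. A part containing $a$ vertices of $U$ and a proportion $\lambda$ of $L$ misses a proportion
$$(1-\lambda)\binom{n-a}{r-1}\Big/\binom n{r-1}$$
of the edges. For \eqref{conj} to hold, this must be at most $\theta+o(1)$ for every part, where $\theta=(1-\frac1k)^r$.

If $2\le r<k$, take $n=r-1$, which gives the usual star. Some part has $a=0$ and $\lambda\le\frac1{k-r+1}$. But Bernoulli's inequality gives $1-\theta>\frac r{k+r-1}\ge\frac1{k-r+1}$.

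If $r=k=17$, take $n=29$. As $\theta<0.3568$, a part with $a=1$ needs $\lambda>0.204$, and a part with $a=0$ needs $\lambda>0.64$. So every part has $\lambda\ge0.204(2-a)$. Summing over the parts gives $1\ge5\cdot0.204$, a contradiction.

Finally, suppose that $x=r/k\in[1,2-\epsilon]$. Uniformly in $x$,
$$h\log\Big(1-\frac x{h+1}\Big)+x=\frac{x(2-x)}{2(h+1)}+O(h^{-2}).$$
So we can fix $h\ge2$ and $\eta>0$, depending only on $\epsilon$, such that $(1-\frac x{h+1})^h\ge e^{-x}+\eta$. Take $n=(h+1)k-\lceil\sqrt k\rceil$. At least $\sqrt k/(h+1)$ parts have $a\le h$, and one of these has $\lambda\le(h+1)/\sqrt k$. The proportion of edges it misses is at least
$$(1-\lambda)\prod_{i=0}^{h-1}\Big(1-\frac{r-1}{n-i}\Big)\ge e^{-x}+\eta-O_h(k^{-1/2}).$$
Since $\theta\le e^{-x}$, this exceeds $\theta+\eta/2$ when $k$ is large.\qed

\appendix
\section{Results of Computation}
The last factor in \eqref{deriv} is decreasing in $t$, and for $5\le r\le12$ it vanishes at $t^*=(2r-1)/(4r-2-\rho)$. Hence
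$$I_r=c_1(t^*)+\int_{1/\rho}^{t^*}c_2,$$
where the integrand is a polynomial and the limits are rational. The last three columns below are upper bounds.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & $\rho$ & $c_1(t^*)$ & Integral & $I_r$\\ \hline
5 & $68/25$ & 0.83 & 0.11 & 0.94\\ \hline
6 & $35/9$ & 0.65 & 0.29 & 0.94\\ \hline
7 & $246/49$ & 0.50 & 0.43 & 0.93\\ \hline
8 & $49/8$ & 0.40 & 0.52 & 0.92\\ \hline
9 & $584/81$ & 0.32 & 0.59 & 0.91\\ \hline
10 & $207/25$ & 0.25 & 0.63 & 0.88\\ \hline
11 & $1130/121$ & 0.21 & 0.66 & 0.87\\ \hline
12 & $187/18$ & 0.17 & 0.68 & 0.85\\ \hline
\end{tabular}
\end{center}

\end{document}
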